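# How fragmented is the collisionless spectrum of fermions in magnetic traps?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the lines in the Random-Phase-Approximation multipole spectra of two fermion species held in isotropic harmonic traps at zero temperature and coupled by an $s$-wave interaction. For any populations with filled subshells and any nonzero stable coupling, every multipole probe excites infinitely many lines, and we give an explicit lower bound on their density. The only exception is the center-of-mass dipole in equal traps. For identical closed-shell species and generic coupling, the bound in each monopole channel grows as $N^{1/3}$. For generic unequal traps the fragmentation is complete: the density probe and the spin probe each excite every mode of the corresponding multipolarity and parity. The results are proved at finite particle number.

## I. Introduction

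Since the observation of quantum degeneracy in $^{40}$K [1], collective oscillations have been a standard probe of trapped Fermi gases. In the collisionless regime, Vichi and Stringari [2] obtained the main frequencies from sum rules, which assign one frequency to each multipole operator. Capuzzi and Hernández [3] solved the Random-Phase-Approximation (RPA) equations numerically for about $10^4$ atoms per species and multipolarities $L\le2$. They found fragmented resonances with weak satellites at higher energies. Their density and spin spectra were distinct for identical species, but appeared at common frequencies for unequal traps.

Bruun's independent RPA study [4] found a dominant line at weak coupling, and splitting of some modes at stronger coupling. Later work has treated temperature and finite-size effects [5], the fragmentation of the twist mode [6] and time-dependent Hartree-Fock dynamics on the repulsive branch [7].

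This evidence for fragmentation comes from particular parameter values and finite spectral resolution. It does not tell how many lines there are, whether some modes remain dark, or whether a special coupling can restore a single line, as the Kohn theorem does for the center of mass [8]. To our knowledge, these questions have not been settled. The closest rigorous work belongs to control theory, where analytic perturbation theory shows that all modes are generically coupled to a drive, for linear Schrödinger operators [9] and for a one-dimensional condensate in a box [10]. We borrow that strategy in Sec. IV. A harmonic trap poses an additional difficulty, since its levels are highly degenerate and all but finitely many of its modes are dark without interaction.

In this work we answer these questions within the model of Ref. [3]. Section II presents the RPA equations in a convenient form. In Sec. III we bound the number of lines from below at every coupling. Section IV gives stronger results for closed major shells, with equal and unequal traps, and Sec. V summarizes. Some oscillator formulas are derived in the Appendix.

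## II. The RPA equations for two trapped species

We set $\hbar=m=1$. When one species $\sigma$ is being discussed, we omit its label and mark quantities of the other species with a bar. The Hartree Hamiltonian is

$$h=h^0+U,\qquad h^0=-\tfrac12\nabla^2+\tfrac12\omega^2r^2,\qquad U=g\bar\rho. \tag{2.1}$$

We consider a spherical self-consistent state in which each species completely fills its lowest $(n,l)$ subshells, at least one, with a gap to the empty ones. The occupied orbitals $\phi_i$ are chosen real and have energies $\varepsilon_i$. Since $U$ has Gaussian decay, the Liouville-Green asymptotics [11] gives, for each occupied radial function,

$$R(r)\simeq A\,r^{\varepsilon/\omega-3/2}e^{-\omega r^2/2}\quad(A\ne0),\qquad R^{(j)}/R\simeq(-\omega r)^j. \tag{2.2}$$

The cases $j\ge2$ follow by differentiating the radial equation.

The probe acts on species $\sigma$ as $c_\sigma O$, with real $(c_1,c_2)\neq(0,0)$. Here $O=r^LY_{L0}$ for $L\ge1$ and $O=r^2$ for $L=0$, and $d$ denotes the degree of $O$. The density and spin probes have $c_2=c_1$ and $c_2=-c_1$. In orbital form the RPA equations read

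$$(\Omega+\varepsilon_i-h)X_i(\Omega)=(cO+g\,\delta\bar\rho)\phi_i,\qquad \delta\rho=\sum_i\phi_i\,[X_i(\Omega)+X_i(-\Omega)]. \tag{2.3}$$

The components of $X_i$ along occupied orbitals are

$$\langle\phi_j|X_i\rangle=\frac{\langle\phi_j|cO+g\,\delta\bar\rho|\phi_i\rangle}{\Omega+\varepsilon_i-\varepsilon_j}, \tag{2.4}$$

and they cancel in $\delta\rho$. Let $Q$ project onto the empty states. On the particle-hole space of both species, define

$$Z_i=Q[X_i(\Omega)+X_i(-\Omega)],\qquad w_i=cQO\phi_i,$$

$$(DZ)_i=(h-\varepsilon_i)Z_i,\qquad (VZ)_i=gQ\phi_i\sum_j\bar\phi_j\bar Z_j.$$

Then $D>0$, and $V$ is bounded and symmetric. With $Z=D^{1/2}Y$, Eq. (2.3) becomes

$$(\Omega^2-M)Y=2D^{1/2}w,\qquad M=D^2+2D^{1/2}VD^{1/2},\qquad QX=\tfrac12(1+\Omega D^{-1})Z. \tag{2.5}$$

The operator $M$ is self-adjoint with compact resolvent. We assume that the state is stable, $M>0$. Writing $Me_\nu=\Omega_\nu^2e_\nu$, the dynamic structure factor is

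$$S(\Omega)=\sum_\nu\frac{a_\nu^2}{\Omega_\nu}\,\delta(\Omega-\Omega_\nu),\qquad a_\nu=\langle e_\nu,D^{1/2}w\rangle. \tag{2.6}$$

A *line* is a frequency with nonzero weight in (2.6). Lines are counted without multiplicity, and $\mathcal N(\Lambda)$ is their number below $\Lambda$.

Let $\mathcal E$ be the finite set of the differences $\varepsilon_i-\varepsilon_j$ and the multiples $m\omega_\sigma$ with $|m|\le d$. Equations (2.4) and (2.5) show three things:

1. $X$ is meromorphic. Outside $\mathcal E$, its poles are simple and lie at the lines and their negatives.
2. $\|X\|\le C\,T(\Omega)$, where $T(\Omega)$ denotes some fixed power of $1+|\Omega|+|\mathrm{Im}\,\Omega|^{-1}$. The constants $C$ may change from place to place.
3. If there are finitely many lines, $X$ is rational in $\Omega$ and vanishes at infinity.

We now subtract the response of the bare oscillator. Let $\mathrm{ad}\,A=[h^0,A]$. Expansion in ladder operators gives $O=\sum_{|m|\le d}O_m$, with $\mathrm{ad}\,O_m=m\omega O_m$. Define

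$$B(\Omega)=c\sum_m\frac{O_m}{\Omega-m\omega}=c\sum_{k\ge0}\frac{\mathrm{ad}^kO}{\Omega^{k+1}},\qquad \psi_i=X_i-B\phi_i, \tag{2.7}$$

the series being valid for large $|\Omega|$. Let $\delta\rho_B$ and $\delta\rho_\psi$ be the corresponding parts of $\delta\rho$. Since $(\Omega-\mathrm{ad})B=cO$, we obtain

$$(\Omega+\varepsilon_i-h)\psi_i=s_i+g\phi_i\,\delta\bar\rho_\psi,\qquad s_i=\{[U,B]+g\,\delta\bar\rho_B\}\phi_i. \tag{2.8}$$

The function $\psi$ also has properties 1–3. Its source $s$ carries a factor $g$ and decays as $e^{-(\omega+2\bar\omega)r^2/2}$, up to powers of $r$. This is faster than the decay of any eigenfunction of $h$. For $L=1$ the source is simply

$$s_i=g\left[\frac{c}{\Omega^2-\omega^2}-\frac{\bar c}{\Omega^2-\bar\omega^2}\right]\phi_i\,\nabla O\cdot\nabla\bar\rho. \tag{2.9}$$

It vanishes when $c_1=c_2$ and $\omega_1=\omega_2$, which is the Kohn case.

## III. The number of lines at arbitrary coupling

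**Theorem 1.** *Take any stable state of Sec. II with $g\ne0$, any $L$, and any probe. Except in the Kohn case ($L=1$, $c_1=c_2$, $\omega_1=\omega_2$), the lines satisfy*

$$\liminf_{\Lambda\to\infty}\frac1{\ln\Lambda}\sum_{\Omega_\nu\le\Lambda}\frac1{\Omega_\nu}\ \ge\ \kappa=\min_\sigma\frac1{2\omega_\sigma}\left[1-\frac1\pi\arcsin\frac{\omega_\sigma}{\omega_\sigma+2\omega_{\bar\sigma}}\right]. \tag{3.1}$$

In particular, $\limsup\mathcal N(\Lambda)/\Lambda\ge\kappa>1/(4\max_\sigma\omega_\sigma)$. For equal traps, $\kappa>0.445/\omega$. No constant valid for all populations can exceed $0.5/\omega$, because with one atom per species each monopole channel has only one mode per interval $2\omega$.

We first exclude a finite number of lines, and then show that the only alternative is (3.1).

### A. The number of lines is infinite

Suppose that there are finitely many lines. Then $\psi$ is rational, and all coefficients of $\psi=\sum_k\psi_k\Omega^{-k}$ lie in one finite-dimensional space. With $s=\sum_ks_k\Omega^{-k}$, Eq. (2.8) gives $\psi_0=0$ and

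$$\psi_{k+1}=(h^0-\varepsilon)\psi_k+s_k+\{U\psi_k+g\phi\,\delta\bar\rho_{\psi,k}\}, \tag{3.2}$$

where $s_0=s_1=0$ and

$$s_{k+1}=c[U,\mathrm{ad}^kO]\phi+[1-(-1)^k]\,g\bar c\,\phi\sum_j\bar\phi_j\,(\overline{\mathrm{ad}}^{\,k}O)\,\bar\phi_j. \tag{3.3}$$

By induction, every $\psi_k$ and each of its derivatives is bounded by a power of $r$ times $e^{-(\omega+2\bar\omega)r^2/2}$. The terms in braces in (3.2) are smaller by a further Gaussian factor, so they do not affect the leading behavior at large $r$.

Take for $\phi$ the nodeless $s$ orbital. By (2.2), the leading action of a polynomial in $\mathbf r$ and $\nabla$ on $\phi$, $\bar\rho$ or $U\phi$ is found by the replacement $\nabla\to-\beta\mathbf r$, with $\beta=\omega$, $2\bar\omega$ or $\omega+2\bar\omega$ respectively. Thus $h^0-\varepsilon$ multiplies the leading term of a polynomial times $U\phi$ by $-\mu r^2$, where

$$\mu=2\bar\omega(\omega+\bar\omega)>0.$$

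Every $\mathrm{ad}^kO$ has total degree at most $d$ in $\mathbf r$ and $\nabla$. Therefore

$$|(h^0-\varepsilon)^js_k|\le C\,r^{d+2j}|U\phi|\qquad\text{for large } r. \tag{3.4}$$

We have $\mathrm{ad}\,O=-\nabla O\cdot\nabla-\frac12\nabla^2O$, and the leading symbol of $\mathrm{ad}^2O$ is $[d(d-1)\beta^2+d\omega^2]O$. Hence

$$s_2=g[(c-\bar c)\nabla O\cdot\nabla\bar\rho-\bar c\,\bar\rho\,\nabla^2O]\phi,\qquad s_3=[-2d(d-1)\mu c\,O+o(r^d)]\,U\phi.$$

There are four cases.

- If $c\ne\bar c$, then $\psi_3=s_2\simeq-2d\bar\omega(c-\bar c)\,OU\phi$.
- If $c=\bar c$ and $L\ge2$, then $s_2=0$ and $\psi_4\simeq-2L(L-1)\mu c\,OU\phi$.
- If $c=\bar c$ and $L=0$, then $\psi_3=-6cU\phi$ and $\psi_4\simeq(6-4)\mu c\,OU\phi$.
- If $c=\bar c$ and $L=1$, Eq. (2.9) gives $s_2=s_3=0$ and $\psi_5\simeq-2\bar\omega c(\omega^2-\bar\omega^2)\,OU\phi$.

Outside the Kohn case, some $\psi_k$ therefore behaves as $A\,OU\phi$ with $A\neq0$. Equations (3.2) and (3.4) then give

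$$\psi_{k+j}\simeq A(-\mu r^2)^j\,OU\phi\qquad(j=0,1,2,\dots).$$

These functions are linearly independent, which is a contradiction.

### B. The density of the lines

Put $E=\varepsilon_i+\Omega$ and write (2.8) as

$$(h^0-E)\psi_i=F_i,\qquad F_i=-(s_i+U\psi_i+g\phi_i\,\delta\bar\rho_\psi). \tag{3.5}$$

We first estimate $F$ in the norms $\|f\|_b=\|e^{br^2/2}f\|$, by Agmon's method [12]. Let $b<\omega$ and $f=\min(br^2/2,t)$. Then

$$\mathrm{Re}\,\langle e^{2f}\psi,(h-E)\psi\rangle=\langle e^f\psi,(h-\mathrm{Re}\,E-\tfrac12|\nabla f|^2)e^f\psi\rangle.$$

The potential on the right exceeds 1 for $r^2>C(1+|\mathrm{Re}\,\Omega|)$. Letting $t\to\infty$, we obtain

$$\|\psi\|_b\le Ce^{C|\mathrm{Re}\,\Omega|}\big(\|\psi\|+\|(h-E)\psi\|_b\big).$$

By (2.8), the last norm is controlled by $\|s\|_b$ and the unweighted norms of $\bar\psi(\pm\Omega)$. Inserting this estimate for both species in (3.5) gives

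$$\|F\|_b\le Ce^{C|\mathrm{Re}\,\Omega|}\,T(\Omega)\qquad\text{for every } b<\omega+2\bar\omega. \tag{3.6}$$

The same estimates show that $F$ is meromorphic in these norms, with poles no worse than those of $\psi(\pm\Omega)$.

Each $\psi_i$ has finitely many partial waves. We now use $\psi$ and $F$ for the reduced radial functions of one such wave, with angular momentum $l$. The regular solution of the bare radial equation is

$$u(r;E)=r^{l+1}e^{-\omega r^2/2}\,{}_1F_1\!\left(\tfrac{l+3/2-E/\omega}{2};\,l+\tfrac32;\,\omega r^2\right).$$

For any $b'>\omega$, part 1 of the Appendix gives

$$|u|\le Cr^{l+1}\exp\left[\frac{b'r^2}2+C|\mathrm{Re}\,E|+\frac{|\mathrm{Im}\,E|}{2\omega}\arcsin\frac\omega{b'}\right]. \tag{3.7}$$

Choose $\omega<b'<b<\omega+2\bar\omega$. Then

$$J(\Omega)=\int_0^\infty u(r;E)F(r;\Omega)\,dr$$

is meromorphic and satisfies

$$|J|\le C\,T(\Omega)\,e^{C|\mathrm{Re}\,\Omega|+\lambda|\mathrm{Im}\,\Omega|},\qquad \lambda=\frac1{2\omega}\arcsin\frac\omega{b'}. \tag{3.8}$$

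Outside $\mathcal E$, the poles of $J$ in the right half-plane are simple and occur only at lines.

When $E$ is an oscillator level, $u$ is an eigenfunction of $h^0$, and (3.5) gives $J=0$. If this frequency is also a line, the same argument removes the pole instead. In either case, each oscillator level adds at least one to the count of zeros minus poles. These levels are spaced by $2\omega$.

*First alternative: some $J$ is not identically zero.* We use Carleman's formula for a function meromorphic in the right half-plane [13]:

$$\sum_k\pm\left(\frac1{r_k}-\frac{r_k}{\Lambda^2}\right)\cos\theta_k=\frac1{2\pi}\int_{\Lambda_0}^\Lambda\left(\frac1{y^2}-\frac1{\Lambda^2}\right)\ln|J(iy)J(-iy)|\,dy+\frac1{\pi\Lambda}\int_{-\pi/2}^{\pi/2}\ln|J(\Lambda e^{i\theta})|\cos\theta\,d\theta+O(1).$$

The sum runs over the zeros $(+)$ and poles $(-)$, located at $r_ke^{i\theta_k}$ with $\Lambda_0<r_k<\Lambda$. We take $\Lambda_0$ beyond $\mathcal E$.

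By (3.8), the right side is at most $(\lambda/\pi)\ln\Lambda+C$. The left side is at least $(2\omega)^{-1}\ln\Lambda-\sum_{\Omega_\nu\le\Lambda}\Omega_\nu^{-1}-C$. Letting $b'\to\omega+2\bar\omega$ proves (3.1).

*Second alternative: $J\equiv0$ for all orbitals and partial waves of both species.* Let $G(r,r';E)$ solve the bare radial equation in $r$, with $G=0$ and $\partial_rG=2$ at $r=r'$. It is entire in $E$. For any small $\delta>0$, Gronwall's inequality gives

$$|G|\le Ce^{(\omega+\delta)(r'^2-r^2)/2}\qquad(r'\ge r\ge r_0),$$

locally uniformly in $E$. The function $\int_r^\infty GF\,dr'$ solves (3.5). Its difference from $\psi$ is a homogeneous solution, square integrable at infinity, whose Wronskian with $u$ is $-2J=0$. Unless $E$ is an oscillator level, this difference must vanish. Thus, as an identity between meromorphic functions,

$$\psi(r)=\int_r^\infty G(r,r';E)F(r')\,dr'. \tag{3.9}$$

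Suppose that $\Omega_\nu\notin\mathcal E$ is a line, and let $\xi^\pm$ be the residues of $\psi(\pm\Omega)$ at $\Omega=\Omega_\nu$. They do not all vanish, and they obey (3.5) and (3.9) with $s=0$. Define

$$\Xi(r)=\max\ \sup_{r'\ge r}\,e^{(\omega_\sigma+\delta)r'^2/2}|\xi(r')|,$$

where the maximum runs over all components of both species. This is finite by (3.9) and the decay of $F$. Using (2.2) in (3.9), we find, for some $p$,

$$\Xi(r)\le C\,\Xi(r)\int_r^\infty r'^{\,p}e^{-\min(\omega_1,\omega_2)r'^2}dr'.$$

Hence $\xi=0$ for large $r$. Since $\xi$ solves a finite linear system of ordinary differential equations, it vanishes everywhere, which is a contradiction.

All lines would therefore belong to the finite set $\mathcal E$, and Sec. III A excludes this. Only the first alternative remains, and Theorem 1 is proved. ∎

## IV. Results for closed major shells

Let species $\sigma$ fill the shells $2n+l\le K_\sigma$, so that $N_\sigma=(K_\sigma+1)(K_\sigma+2)(K_\sigma+3)/6$. Let $0\le g<g_*$ be the interval on which the Hartree state issuing from the oscillator ground state keeps $D>0$ and $M>0$.

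On this interval the linearized Hartree operator $D+2V$ is invertible, so the state is analytic in $g$. Kato's transformation identifies the spaces $Q(g)L^2$ for different $g$. It makes $M(g)$ a self-adjoint analytic family with compact resolvent and fixed form domain. For such a family, the eigenvalues and a complete orthonormal set of eigenvectors can be chosen analytic on the whole interval [14].

We use two consequences. First, a function $a_\nu(g)$ or $\Omega_\nu(g)-\Omega_{\nu'}(g)$ that is not identically zero has only isolated zeros. Second, $dD/dg$ and $dV/dg$ are bounded, so the Hellmann-Feynman formula gives

$$|\Omega_\nu(g)-\Omega_\nu(0)|\le C(g)\qquad\text{uniformly in }\nu. \tag{4.1}$$

At $g=0$, the natural-parity modes of multipolarity $L$ are the pairs $h=(n,l)\to p=(n',l')$, with $|l-l'|\le L\le l+l'$ and $l+l'+L$ even. Their frequencies are $k\omega$, with $k=2n'+l'-2n-l$. Within a degenerate cluster, the vectors $e_\nu(0)$ diagonalize $H=\partial_g(D+V)$, and the eigenvalues of $H$ are the slopes $\Omega_\nu'(0)$.

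Pairs with $k>d$ are dark at $g=0$, so we need their amplitudes to first order. The operator $B(\Omega)+B(-\Omega)$ is antisymmetric, so the occupied components cancel in $\delta\rho_B$ and hence in $\delta\rho_\psi$. Repeating the derivation of (2.5) for (2.8) gives

$$(\Omega^2-M)Y_\psi=D^{-1/2}[(D+\Omega)Qs(\Omega)+(D-\Omega)Qs(-\Omega)].$$

The difference $Y-Y_\psi$ is regular away from the poles of $B$ and $\bar B$. If $\Omega_\nu(0)=k\omega$ is not such a pole, comparison of residues gives

$$a_\nu=\sqrt{k\omega}\,\langle e_\nu(0),s(k\omega)\rangle+O(g^2). \tag{4.2}$$

For the monopole,

$$B=\frac{c}{\Omega^2-4\omega^2}\left(\Omega r^2-2r\partial_r-3-\frac{4h^0}{\Omega}\right).$$

To first order in $g$, and at the pair frequency, it follows that

$$\langle p|s_h\rangle=2g\,\Big\langle p\Big|\left[\frac{c\,(r\partial_r+2)\bar\rho}{\Omega^2-4\omega^2}-\frac{\bar c\,(r\partial_r+3)\bar\rho}{\Omega^2-4\bar\omega^2}\right]\Big|h\Big\rangle. \tag{4.3}$$

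### A. Identical traps and populations

Exchange symmetry separates the density and spin channels [3]. The following bound holds in each of them.

**Theorem 2.** *Let $\omega_1=\omega_2=\omega$ and $K_1=K_2=K$. For all $g\in(0,g_*)$ outside a countable set, both the density and the spin monopole probes satisfy*

$$\liminf_{\Lambda\to\infty}\frac{\mathcal N(\Lambda)}{\Lambda}\ge\frac{\lfloor K/2\rfloor+1}{2\omega}. \tag{4.4}$$

For large populations, the right side behaves as $(6N_1)^{1/3}/(4\omega)$.

*Proof.* Set $\omega=1$. For large $j$, the cluster $k=2j$ of either channel contains one pair $(n,l)\to(n+j,l)$ for each occupied subshell. Its matrix is

$$H_j=\mathrm{diag}\big(\langle\rho\rangle_p-\langle\rho\rangle_h\big)\pm W_j,$$

where $W_j$ is the overlap matrix of the transition densities. The probability of finding the particle in a fixed bounded region tends to zero as $j\to\infty$. Hence $\langle\rho\rangle_p\to0$ and $W_j\to0$, so that $H_j\to-\mathrm{diag}\langle\rho\rangle_h$.

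By (4.3), the source vector is proportional to $\sqrt{2l+1}\,\langle p|f|h\rangle$. Here $f=-\rho$ in the density channel and $f=(2r\partial_r+5)\rho$ in the spin channel. In both cases $f$ is $e^{-r^2}$ times a polynomial in $r^2$, of some degree $q$. Part 2 of the Appendix shows that

$$\langle n+j,l|f|n,l\rangle\simeq A_{nl}\,2^{-j}j^{\,q+(2n+l)/2+1/4},\qquad A_{nl}\ne0. \tag{4.5}$$

The normalized source vector therefore converges. Its limit has nonzero components on all $\lfloor K/2\rfloor+1$ subshells of the top shell.

It remains to show that these subshells have different values of $\langle\rho\rangle_h$. We do this by counting powers of two. Put $x=4r^2$. The explicit Laguerre coefficients show that

$$(-4)^n\,n!\,L_n^{l+1/2}(x/4)=x^n+2P(x),$$

where $P$ denotes some polynomial with integer coefficients. Consequently,

$$R_{nl}^2=\frac{4e^{-r^2}}{\sqrt\pi}\;2^{-\gamma_{nl}}\,\frac{x^{2n+l}+2P(x)}{\text{odd integer}},\qquad \gamma_{nl}=(2n+l)+n+v(n!),$$

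where $v(n!)$ is the exponent of 2 in $n!$.

Among the occupied subshells, $\gamma_{nl}$ has a unique maximum $\gamma_*$, attained at $2n+l=K$ and $n=\lfloor K/2\rfloor$. Since $2l+1$ is odd, it follows that

$$\rho=\pi^{-3/2}e^{-r^2}\,2^{-\gamma_*}\,\frac{x^K+2P(x)}{\text{odd integer}}.$$

Moreover, $\int x^me^{-2r^2}r^2dr=(2m+1)!!\int e^{-2r^2}r^2dr$, and $(2m+1)!!$ is odd. Thus $\langle\rho\rangle_{nl}$ equals a common constant times $2^{-\gamma_{nl}}$ times a ratio of odd integers. Within one shell, $\gamma_{nl}$ increases strictly with $n$, so these numbers are all different.

For every large $j$, the source therefore has a nonzero projection on at least $\lfloor K/2\rfloor+1$ different eigenspaces of $H_j$. By (4.2), this gives as many distinct analytic branches with $a_\nu\not\equiv0$. We discard the countably many couplings at which two such branches cross or one of their amplitudes vanishes. Equation (4.1) then gives (4.4). ∎

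### B. Different traps and arbitrary closed-shell populations

**Theorem 3.** *Fix $K_1$ and $K_2$, and let $\omega_2/\omega_1$ lie outside a certain countable set. Then the following holds for all $g\in(0,g_*)$ outside a countable set, and for every $L$. The natural-parity RPA modes of multipolarity $L$ are nondegenerate, apart from their magnetic degeneracy. Every one of them has nonzero strength for both the density and the spin probe.*

The two probes thus have exactly the same lines. Let $p_\sigma$ be the number of allowed triples $(n,l,l')$ with $(n,l)$ occupied. Equation (4.1) gives

$$\mathcal N(\Lambda)=\frac\Lambda2\left(\frac{p_1}{\omega_1}+\frac{p_2}{\omega_2}\right)+O(1). \tag{4.6}$$

For the monopole, $p_\sigma=\lfloor(K_\sigma+2)^2/4\rfloor\simeq(6N_\sigma)^{2/3}/4$.

*Proof.* Consider the pairs of one species, with $\omega=1$ and $\bar\omega=\eta$ irrational. Then $V$ does not act within a cluster, because it connects only different species. Hence $H$ is diagonal, with entries $\langle\bar\rho\rangle_p-\langle\bar\rho\rangle_h$.

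These entries and the first-order amplitudes are real-analytic in $\eta>0$, apart from poles at rational points. It suffices to prove that neither the difference of two entries nor any required amplitude vanishes identically in $\eta$. We then discard countably many values of $\eta$, and afterwards countably many values of $g$.

By scaling,

$$\bar\rho=\eta^{3/2}\sum_jt_j\,\eta^jr^{2j}, \tag{4.7}$$

and part 3 of the Appendix shows that every $t_j$ is nonzero.

*Distinct slopes.* Suppose that two pairs in a cluster have the same slope for all $\eta$. By (4.7), all even moments of $R_p^2-R_h^2-R_{p'}^2+R_{h'}^2$ vanish. This function is a Gaussian times a polynomial in $r^2$, so it vanishes identically.

The polynomial in $R_{nl}^2$ has degree $2n+l$ and leading coefficient $2/[n!\,\Gamma(n+l+3/2)]$. At fixed $2n+l$, this coefficient increases strictly with $n$. Particles have higher degree than holes, so comparison of the highest powers gives $p=p'$. The same comparison then gives $h=h'$.

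*Amplitudes for $k\le d$.* These are proportional to $\langle n'l'|r^d|nl\rangle$ at $g=0$. They are nonzero by part 4 of the Appendix.

*Amplitudes for $k>2$, $L=0$.* Let $\eta\to\infty$ in (4.3). Near the origin, $R_pR_h$ is a nonzero multiple of $r^{2l}$, and

$$\int r^{2l}(r\partial_r+2)\bar\rho\,d^3r=-(2l+1)\int r^{2l}\bar\rho\,d^3r.$$

The first term of (4.3) is therefore of exact order $\eta^{-l}$. The second is $O(\eta^{-l-2})$, so the amplitude is not identically zero.

*Amplitudes for $k>L\ge1$.* Let $\eta\to0$ and put $j=(k-L)/2+1$. The commutator $[r^{2i},B]$ has degree at most $2i+L-2$ in the ladder operators. It cannot add $k$ quanta unless $i\ge j$. For $i=j$, only its highest-degree part built entirely from creation operators contributes.

Write $\mathbf r=(\mathbf a+\mathbf a^\dagger)/\sqrt2$. That part arises from a single contraction of $r^{2j}$ with $O_L$ or $O_{L-2}$. It equals the pure creation part of

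$$\frac c2\left[\frac1{k-L}-\frac1{k-L+2}\right]\nabla O\cdot\nabla r^{2j}.$$

In $\delta\bar\rho_B$, the term $\overline{\mathrm{ad}}^{\,m}O$, with $m$ odd, contributes $Or^{2i}$ at order $\eta^{3/2+m+i}$. Only $i\ge j-1$ can add $k$ quanta. The leading contribution thus has $m=1$, and comes from $-\bar c\,k^{-2}\nabla O\cdot\nabla\bar\rho$. Since $\nabla O\cdot\nabla r^{2j}=2jL\,r^{2j-2}O$, we obtain

$$\frac{\langle p|s_h(k)\rangle}{g}=2jL\,t_j\left[\frac{c}{(k-L+1)^2-1}-\frac{\bar c}{k^2}\right]\langle p|r^{k-L}O|h\rangle\,\eta^{j+3/2}+O(\eta^{j+5/2}). \tag{4.8}$$

The bracket is nonzero for $\bar c=\pm c$, because $0<(k-L+1)^2-1<k^2$. The matrix element is nonzero by part 4 of the Appendix. Interchanging the species completes the proof. ∎

The main monopole resonance illustrates the theorem. For a species with top shell $K$, the holes lie in shells $K$ and $K-1$, and each $l=0,\dots,K$ occurs once, with $n=\lfloor(K-l)/2\rfloor$. For a generic ratio and small $g$, the resonance consists of exactly $K+1$ lines,

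$$\Omega_l=2\omega+g\big(\langle\bar\rho\rangle_{n+1,l}-\langle\bar\rho\rangle_{nl}\big)+O(g^2),\qquad S_l=\frac{c^2}{\omega^2}(2l+1)(n+1)(n+l+\tfrac32)+O(g). \tag{4.9}$$

The zeroth-order weights are the usual oscillator ones [3]. Omitting the factor $c^2/\omega^2$, their sum is $(K+1)(K+2)^2(K+3)/8$. Each is at most $y[(K+\frac52)^2-y^2]/2$, with $y=l+\frac12$. Maximizing over $y$ gives, as $g\to0$,

$$\frac{\max_lS_l}{\sum_lS_l}\le\frac{8(K+5/2)^3}{3\sqrt3\,(K+1)(K+2)^2(K+3)}\simeq\frac{1.54}{(6N)^{1/3}}. \tag{4.10}$$

For $N=9880$, the closed shell nearest to the population used in Ref. [3], there are 38 lines. None carries more than 4.2% of the strength of that species.

To the order shown, Eq. (4.9) also holds beyond the RPA. For an irrational ratio, every many-body state at excitation energy $2\omega$ leaves the other species in its ground state. The interaction then acts as the one-body potential $g\bar\rho$, which is diagonal on the degenerate Slater determinants.

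## V. Discussion and summary

We have proved that the fragmentation observed in Ref. [3] occurs for all multipolarities, trap frequencies and filled-subshell populations, and we have measured its extent. At any nonzero stable coupling, only the Kohn mode produces a finite number of lines. Every other probe produces lines with the positive density (3.1). For identical closed-shell species and generic coupling, each monopole channel has at least of order $N^{1/3}$ lines per interval $2\omega$.

For generic unequal traps, no mode of the given multipolarity and natural parity is dark, so the count (4.6) is the largest possible. The density and spin spectra then have precisely the same frequencies. In the weak-coupling limit, the main monopole resonance splits into of order $N^{1/3}$ lines, none of which dominates.

These results have definite limits. Apart from the first-order statement (4.9), they concern the RPA with a contact interaction. Theorems 1–3 count lines without bounding their weights from below, so they are compatible with a dominant peak such as that found in Ref. [4]. Theorems 2 and 3 do not identify their exceptional parameter values, although Theorem 1 still applies at those values. For identical species, we have not determined how many of the lines belong to the lowest resonance.

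## Appendix

**1. Bound on the regular solution.** For $z\ge0$ and $\beta=l+3/2$, termwise Laplace inversion gives

$${}_1F_1(\alpha;\beta;z)=\frac{\Gamma(\beta)}{2\pi i}\int_{\mathrm{Re}\,t=qz+1}e^t\,t^{-\beta}(1-z/t)^{-\alpha}dt,\qquad q>1.$$

On this line, $1-z/t$ lies in the disk with diameter $[1-1/q,1]$. Its modulus is therefore bounded above and below, and its argument is at most $\arcsin[1/(2q-1)]$ in absolute value. The integral $\int|t|^{-\beta}|dt|$ is bounded uniformly in $z$. Taking $z=\omega r^2$ and $(2q-1)\omega=b'$ gives (3.7).

In the remaining parts $\omega=1$, $z=r^2$ and $\alpha=l+1/2$, so that

$$R_{nl}=\left[\frac{2\,n!}{\Gamma(n+\alpha+1)}\right]^{1/2}r^lL_n^\alpha(z)\,e^{-z/2}.$$

**2. High overtones.** The Laguerre generating function gives

$$\sum_k\tau^k\int_0^\infty z^{\alpha+m}e^{-2z}L_k^\alpha(z)\,dz=\Gamma(\alpha+m+1)\,(1-\tau)^m(2-\tau)^{-\alpha-m-1}.$$

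The singularity at $\tau=2$ shows that the $k$th coefficient behaves as $(-1)^m2^{-k-\alpha-m-1}k^{\alpha+m}$. In (4.5), the highest power $m=q+n$ dominates. The normalization of the particle orbital supplies a factor $k^{-\alpha/2}$, with $k=n+j$. This proves (4.5).

**3. Taylor coefficients of the density.** Mehler's formula gives, for the closed-shell densities $\rho_K$,

$$\sum_K\tau^K\rho_K=\pi^{-3/2}(1-\tau)^{-1}(1-\tau^2)^{-3/2}\exp\left[-z\,\frac{1-\tau}{1+\tau}\right].$$

Hence $t_j$ is a nonzero multiple of the coefficient $b_K$ of $\tau^K$ in $(1-\tau)^{j-5/2}(1+\tau)^{-j-3/2}$. Logarithmic differentiation yields

$$(K+1)b_{K+1}=(1-2j)b_K+(K+3)b_{K-1},\qquad b_0=1,\quad b_{-1}=0.$$

By induction, $b_K>0$ for $j=0$, and $(-1)^Kb_K>0$ for $j\ge1$. Thus $t_j\ne0$.

**4. Radial integrals.** Let $q\ge|l-l'|$ and $q\ge|2n'+l'-2n-l|$, with $q+l+l'$ even. Put $q_\pm=[q\pm(l'-l)]/2$ and $\gamma=(q+l+l'+1)/2$. Repeated use of $L_n^\alpha=L_n^{\alpha+1}-L_{n-1}^{\alpha+1}$ raises both upper indices to $\gamma$. Orthogonality then gives, up to a positive factor,

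$$\langle n'l'|r^q|nl\rangle\propto(-1)^{n+n'}\sum_{m\ge0}\binom{q_+}{n-m}\binom{q_-}{n'-m}\frac{\Gamma(m+\gamma+1)}{m!}.$$

All terms in the sum are nonnegative. The term $m=\min(n,n')$ is positive under the stated conditions, so the integral is nonzero.
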